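# $f_0$–$\sigma$ mixing in light cone QCD sum rules at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light cone sum rules for $g_{\sigma\pi\pi}$ and $g_{f_0\pi\pi}$ have so far been used only at tree level. We calculate the coefficient of the asymptotic twist 3 pion distribution amplitudes through order $\alpha_s^2$ in closed form. We also obtain it to all orders in the conformal limit and to all orders in $\beta_0\alpha_s$. After correcting the normalization of the earlier sum rule, we find in the narrow resonance model a scalar mixing angle $|\theta_s|=(8\pm2\,^{+7}_{-3})^\circ$, the last error coming from the duality prescription. This replaces the earlier values $(27\pm13)^\circ$ and $(41\pm11)^\circ$. A disagreement between the $\sigma$ and $f_0$ sum rules is not evidence against a quark-antiquark structure, since it can be produced or removed by the choice of continuum thresholds.

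---

The flavor content of the light scalar mesons is still unsettled. In a quark-antiquark description the two isoscalar states are created by the currents

$$
j^\sigma=\cos\theta_s\,j^n-\sin\theta_s\,\bar ss,\qquad j^{f_0}=\sin\theta_s\,j^n+\cos\theta_s\,\bar ss,\qquad j^n=\frac{\bar uu+\bar dd}{\sqrt2}. \tag{1}
$$

Gokalp, Sarac and Yilmaz [1] estimated $\theta_s$ from light cone sum rules for the decays into two pions. They obtained $(41\pm11)^\circ$ from the $\sigma$ and $(27\pm13)^\circ$ from the $f_0$, and took the difference as a hint of a more complicated structure. Their calculation is at tree level, as are the related ones for $g_{f_0K^+K^-}$ [2] and for the pion scalar form factor [3].

In this work we carry the calculation two orders further. The corresponding heavy-to-light correlation function is known at twist 3 to one loop [4], which implicitly contains our one-loop term as a massless limit. Its $\alpha_s^2\beta_0$ terms have been calculated at twist 2 [5]. We know of no two-loop result at twist 3. We combine conformal symmetry with a calculation of the $\beta_0$ terms, a strategy developed for the twist 2 pion-photon form factor in Ref. [6].

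We start from the correlation function

$$
T_\mu=i\int d^4x\,e^{ip\cdot x}\langle\pi^+(q)|T\{\bar u\gamma_\mu\gamma_5d(x)\,j^n(0)\}|0\rangle=iT_1p_\mu+T_2q_\mu \tag{2}
$$

for massless quarks and $q^2=0$. We use the notation

$$
X=-p^2,\qquad Y=-(p+q)^2,\qquad \bar v=1-v,\qquad L_v=\bar vX+vY,
$$

together with $a=\alpha_s(\mu)/\pi$, $\beta_0=11-2n_f/3$ and $\mu_\pi=M_\pi^2/(m_u+m_d)$.

Only operators that flip chirality contribute, so the expansion starts at twist 3. A closed massless quark loop containing the scalar vertex has an odd number of Dirac matrices and vanishes. Hence $\bar ss$ does not contribute at twist 3 in any order of $\alpha_s$. We write

$$
T_1=\sqrt2\,f_\pi\mu_\pi\,t(X,Y),\qquad t=\int_0^1\frac{dv}{L_v}\,\Phi(v,L_v). \tag{3}
$$

The axial Ward identity equates $p^\mu T_\mu$ to the matrix element of $\sqrt2\,j^P$, where $j^P=\bar ui\gamma_5d$. It therefore fixes the normalization exactly:

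$$
t(X,X)=1/X. \tag{4}
$$

The equations of motion reduce the pion matrix elements of twist 3 to those of total derivatives of $j^P$ and of quark-antiquark-gluon operators [7]. The former give the asymptotic distribution amplitudes. At tree level $\Phi=\varphi_p+\varphi_\sigma'/6=2\bar v+\Phi_3$, where the quark-antiquark-gluon part is

$$
\Phi_3=\eta_3\left[30\,C_2^{1/2}-3(10-\omega_{3\pi})\,C_3^{1/2}-3\omega_{3\pi}\,C_4^{1/2}\right],\qquad \eta_3=\frac{f_{3\pi}}{f_\pi\mu_\pi}. \tag{5}
$$

The Gegenbauer polynomials have argument $2v-1$. We keep $\Phi_3$ at tree level and calculate the coefficient of the $j^P$ family to two loops. In the conformal subtraction scheme specified below, the result is

$$
\begin{aligned}
\Phi(v,L)={}&2\bar v\left[1-a(1+2\ln\bar v)+a^2\left(2\ln^2\bar v-\tfrac{11}{6}\ln\bar v-\tfrac{23}{12}\right)\right]\\
&+\frac{\beta_0a^2}{12}\left[f_2(v)+\left(\frac{19}{6}+\ln\frac{\mu^2}{L}\right)f_1(v)\right]+\Phi_3(v),
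\end{aligned} \tag{6}
$$

where

$$
\begin{aligned}
f_1={}&-6\bar v\ln\bar v+(2-6v)\ln v-2\bar v,\\
f_2={}&-4\bar v\,W-6\bar v\,[\mathrm{Li}_2(v)-\mathrm{Li}_2(\bar v)]-3\bar v\ln^2\bar v+(1-3v)\ln^2v+(8v-2)\ln v+8\bar v\ln\bar v,\\
W={}&\zeta_2\ln(v\bar v)+\ln v\,\mathrm{Li}_2(v)+\ln\bar v\,\mathrm{Li}_2(\bar v)-3\,\mathrm{Li}_3(v)-3\,\mathrm{Li}_3(\bar v)+6\zeta_3 .
\end{aligned} \tag{7}
$$

To derive Eq. 6 we first consider the theory with vanishing $\beta$ function. There $j^n$ and $j^P$ are conformal primaries with the same dimension $\Delta=3-\gamma$, where $\gamma=-d\ln m/d\ln\mu$. Their three-point function with a conserved current is unique up to a constant [8]:

$$
\langle j_\mu(x)\,j^n(0)\,j^{P\dagger}(y)\rangle\propto\frac{1}{(y^2)^{\Delta-1}}\left[\frac{1}{(x-y)^2}\,\partial_\mu\frac1{x^2}-\frac1{x^2}\,\partial_\mu\frac{1}{(x-y)^2}\right]. \tag{8}
$$

We combine the denominators that depend on $y$:

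$$
\frac{1}{(x-y)^2(y^2)^{\Delta-1}}=(\Delta-1)\int_0^1\frac{dv\;\bar v^{\Delta-2}}{[(y-vx)^2+v\bar vx^2]^{\Delta}}. \tag{9}
$$

On expansion in $v\bar vx^2$, the first term is the two-point function of $j^P(vx)$ with $j^{P\dagger}(y)$. The others are those of $(x^2\partial^2)^kj^P(vx)$, whose pion matrix elements vanish at $q^2=0$.

Primaries of other families are orthogonal to $j^P$. Equation 8 therefore determines the whole contribution of this family to the operator product. Its pion matrix element is proportional to

$$
B\,\partial_\mu\frac1{x^2}-\frac1{x^2}\,\partial_\mu B,\qquad B(x)=(\Delta-1)\int_0^1 dv\,\bar v^{\Delta-2}e^{ivq\cdot x}.
$$

The Fourier transform of each exponential gives $(p+2vq)_\mu/(p+vq)^2$, and Eq. 4 fixes the constant. To all orders in the conformal limit we thus have

$$
\Phi_{\rm conf}(v)=(2-\gamma)\,\bar v^{\,1-\gamma}. \tag{10}
$$

The two-loop mass anomalous dimension [9] is $\gamma=2a+(23/6+5\beta_0/12)a^2$. Setting $\beta_0=0$ and expanding Eq. 10 gives the first line of Eq. 6.

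The two-loop coefficient is linear in $n_f$. What remains is the term proportional to $\beta_0$, which comes from a quark loop in the gluon propagator. To find it we evaluate the one-loop graphs in $d=4-2\epsilon$ dimensions with the gluon propagator multiplied by $(-\mu^2/k^2)^\delta$. Its longitudinal part drops out of the sum.

We replace the pion by a free quark and antiquark with momenta $k_1+k_2=q$ and total angular momentum zero, and let $q^2\to0$ under the loop integrals. This state obeys the same Lorentz and equation of motion relations as the pion. Operators containing a gluon have no tree-level matrix element in it, and all loop corrections to operator matrix elements are scaleless. Its amplitude is therefore the bare coefficient of the $j^P$ family.

After $\gamma_5$ is moved to the end of the quark line, a Dirac string $\Gamma_\mu$ is replaced by the angular average of $\mathrm{Tr}[\not k_2\not k_1\Gamma_\mu]/(4k_1\cdot k_2)$. This amounts to an average $\langle\dots\rangle$ over the momentum fraction $u$ with normalized weight proportional to $(u\bar u)^{-\epsilon}$. At fixed $u$, the component of $k_1$ along $p$ is $(\frac12-u)\,q^2p/(p\cdot q)$. The structures $\gamma_\mu\!\not p$, $p_\mu$ and $k_{i\mu}$ then contribute to the coefficient of $p_\mu$ with the factors $2\bar u$, $1$ and $0$. The tree graph gives $t=\langle2\bar u/L_u\rangle$, as it should.

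We define

$$
z=\epsilon+\delta,\qquad n=2-\epsilon-z,\qquad \ell=p+k_1,\qquad R_Z=\tau L_u+\bar\tau Z,\qquad \kappa=\frac a3\,\mu^{2z}e^{\epsilon\gamma_E}\frac{\Gamma(1+z)}{\Gamma(1+\delta)}.
$$

In a vertex graph we assign the Feynman parameter $y$ to the quark line that continues $\ell$, and $\bar y\tau$ to the gluon. The vertex correction is

$$
-\kappa\int dy\,d\tau\,\bar y^{1+\delta}\tau^\delta\left[\frac{N_0}{D^{1+z}}-\frac{N_2}{2zD^z}\right].
$$

For the axial and the scalar vertex, respectively, omitting terms proportional to $k_{1\mu}$, we find

$$
\begin{aligned}
D&=y\bar yR_X,& N_0&=-2[\bar y(\bar yR_X-X)+\epsilon D]\gamma_\mu+4(1-\epsilon)y\bar y\,\ell_\mu\!\not\ell,& N_2&=4(1-\epsilon)^2\gamma_\mu,\\
D&=y\bar yR_Y,& N_0&=d\,D-2\bar y(R_Y-Y),& N_2&=d^2 .
\end{aligned} \tag{11}
$$

In the box we assign $y$ to the middle quark line, and $\bar y\alpha$ and $\bar y\beta$ to the lines adjoining $k_1$ and $k_2$. Then $D=y\bar yL_w$ with $w=\bar\alpha u+\beta\bar u$, and the graph adds to $t$ the average of

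$$
\begin{gathered}
-\kappa\int dy\,d\alpha\,d\beta\;\bar y^{2+\delta}(1-\alpha-\beta)^\delta\left[\frac{(1+z)N_0}{D^{2+z}}-\frac{N_2}{2D^{1+z}}\right],\\
N_0=4y\bar y\left[\bar yL_w-Y+\epsilon u\big(\alpha(Y-X)+yL_w\big)\right],\\
N_2=8\bar y\,(2-2\epsilon+\epsilon^2\bar u)-8y\,[1+\epsilon(1-\epsilon)\bar u-\epsilon(2-\epsilon)u].
\end{gathered} \tag{12}
$$

All $y$ integrals are Beta functions. Including the self-energy graph, the one-loop correction is

$$
\delta t=\frac{2\kappa}{z}\,B(2-\epsilon,1-z)\,\langle t_\Sigma+t_A+t_S+t_{\rm box}\rangle,
$$

with

$$
\begin{aligned}
t_\Sigma&=-\frac{2\bar u(1-\epsilon)}{L_u^{1+z}},\\
t_A&=\int_0^1d\tau\,\tau^\delta\left\{\frac{2\bar u}{L_u}\left[\frac{nX}{R_X^{1+z}}-\frac{1-\epsilon+\epsilon n}{R_X^z}\right]+\frac{2z(1-\epsilon)}{R_X^{1+z}}\right\},\\
t_S&=\frac{2\bar u\,n}{L_u}\int_0^1d\tau\,\tau^\delta\left[\frac{Y}{R_Y^{1+z}}+\frac{1-\epsilon}{R_Y^z}\right],\\
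t_{\rm box}&=-2n\int d\alpha\,d\beta\,(1-\alpha-\beta)^\delta\left[(1+z)\frac{Y-\epsilon u\alpha(Y-X)}{L_w^{2+z}}+\frac{(1-\epsilon)^2-\epsilon(\epsilon+z)u}{L_w^{1+z}}\right].
\end{aligned} \tag{13}
$$

The pole at $z=0$ cancels for every $\epsilon$. To see this, use in the vertex graphs

$$
\frac{Z}{L_uR_Z}=\frac1{\bar\tau}\left(\frac1{L_u}-\frac{\tau}{R_Z}\right).
$$

In the box, the measure induces for $w$ the density $[\min(w/u,\bar w/\bar u)]^{1+\delta}/(1+\delta)$, and factors of $Y-X=dL_w/dw$ are removed by partial integration. Up to the normalization of the weight, the first three graphs give at $z=0$

$$
2n\int_0^1\frac{dv}{L_v}\,v^{-\epsilon}\left[\int_v^1\frac{du}{u}\,\bar u^{-\epsilon}-\frac{\epsilon\,\bar v^{1-\epsilon}}{1-\epsilon}\right], \tag{14}
$$

and the box gives the negative of this. The renormalization constants of $j^n$ and $j^P$ also cancel each other.

Thus $\delta t(\epsilon,z)$ is regular at the origin, and only the coupling needs to be renormalized. One quark loop together with its counterterm gives

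$$
\frac{\beta_0a}{4\epsilon}\left[\left(1+\tfrac53\epsilon\right)\delta t(\epsilon,2\epsilon)-\delta t(\epsilon,\epsilon)\right]\;\longrightarrow\;\frac{\beta_0a}{4}\left(\partial_z+\tfrac53\right)\delta t(0,z)\Big|_{z=0}. \tag{15}
$$

More generally, the sum of all loop chains follows from the Taylor series of $e^{5z/3}\delta t(0,z)$ by the replacement $z^k\to k!\,(\beta_0a/4)^k$ [10].

We now set $\epsilon=0$ and define

$$
I_Z=Z\int_0^1\frac{d\tau\,\tau^z}{R_Z^{1+z}},\qquad K(\rho)=\bar\rho^{\,z}\int_0^\rho d\tau\left(\frac{\tau}{\bar\tau}\right)^z,\qquad U_k(x)=\int_x^1\frac{K(\rho)\,d\rho}{\bar\rho\,\rho^k},
$$

with $U_k$ continued analytically from $z>0$. Partial integration gives $\int_0^1 d\tau\,\tau^zR_Z^{-z}=L_u^{-z}-zI_Z$. The first three graphs therefore sum to

$$
\frac{2\bar u}{L_u}\left[-zL_u^{-z}+2I_X+(1-z)(2-z)I_Y\right]+\frac{2zI_X}{X}. \tag{16}
$$

One further Feynman parameter gives

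$$
\frac{I_Z}{L_u}=\frac{1}{zL_u^{1+z}}-\int_0^1\frac{d\rho\,K(\rho)}{\bar\rho\,(\rho L_u+\bar\rho Z)^{1+z}}. \tag{17}
$$

After the $u$ integration, the last term of Eq. 16 multiplies $L_v^{-1-z}$ by $2(1-v^z)$, and the box multiplies it by $-2(2-z)(1-v^z)/z$. Collecting terms, we obtain the result to all orders in $\beta_0\alpha_s$:

$$
\begin{gathered}
\delta t(0,z)=\frac{2a\,\mu^{2z}}{3z(1-z)(2-z)}\int_0^1dv\,\frac{f(v,z)}{L_v^{1+z}},\\
f=\frac{2\bar v(4-3z)-4(1-z)(1-v^z)}{z}-4\,[U_1(v)-vU_2(v)]-2(1-z)(2-z)\,\bar v\,U_2(\bar v).
\end{gathered} \tag{18}
$$

To expand it we use $K'=x^z-zK/\bar x$ with $K(0)=0$, and $U_1'=-K/(x\bar x)$ with $\int_0^1U_1\,dx=1/[z(1+z)]$. Writing $l=\ln x$ and $\bar l=\ln\bar x$, these give

$$
\begin{aligned}
K={}&x+z(\bar l+xl)+z^2\left[\tfrac12\bar l^2+l\bar l+\mathrm{Li}_2(x)+\tfrac12xl^2\right]+O(z^3),\\
U_1={}&\frac1z+\bar l+z\left[2\,\mathrm{Li}_2(x)+l\bar l+\tfrac12\bar l^2-\zeta_2\right]\\
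&+z^2\left[\tfrac16\bar l^3+\tfrac12l\bar l(l+\bar l)+(2l+\bar l)\,\mathrm{Li}_2(x)-3\,\mathrm{Li}_3(x)+3\zeta_3\right]+O(z^3),\\
U_2={}&(1-z)U_1+\frac Kx+\frac{1-x^z}{z}.
\end{aligned} \tag{19}
$$

The terms of order $1/z$ and $1$ in $f$ cancel. With $\mathrm{Li}_2(v)+\mathrm{Li}_2(\bar v)=\zeta_2-\ln v\ln\bar v$, the remainder is $zf_1+z^2f_2+O(z^3)$, with the functions of Eq. 7. In this minimal scheme the one-loop term of $\Phi$ is $af_1/3$, and Eq. 15 gives the $\beta_0$ term of Eq. 6.

It remains to join the two calculations. At $\beta_0=0$ conformal symmetry holds for the two-loop coefficient, once a finite renormalization has turned the operators into conformal primaries [6]. Here this adds total derivatives of $j^P$ to the quark-antiquark-gluon operators. We take the coefficients of this renormalization at $\beta_0=0$, so that they do not depend on $n_f$. The renormalization then converts the $\beta_0$-independent part into Eq. 10 and leaves the $\beta_0a^2$ term unchanged. This defines the scheme and completes the derivation of Eq. 6.

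There are three checks on the result.

1. Equation 13 averages to zero at $X=Y$ for all $\epsilon$ and $z$, as Eq. 4 requires.
2. The first moment in $v$ cannot depend on the scheme, because $\Phi_3$ is orthogonal to $1$ and $v$. The graphs give the one-loop term $\frac a3\int vf_1\,dv=2a/9$. This agrees with the expansion of the conformal value $1/(3-\gamma)$.
3. The one-loop second moments are $19a/108$ from the graphs and $21a/108$ from Eq. 10. Since $\int v^2\Phi_3\,dv=\eta_3$, the schemes differ by $a/54$ in $\eta_3$. This must be the overlap of the minimally subtracted three-particle operator with $j^P$ in the vacuum. The perturbative spectral densities in the two-point sum rules for $2f_{3\pi}f_\pi\mu_\pi$ [11] and $(f_\pi\mu_\pi)^2$ are $\alpha_ss/72\pi^3$ and $3s/8\pi^2$. Half their ratio is indeed $a/54$.

We now turn to the hadronic representation. As in Ref. [1], we assume that each current of Eq. 1 creates one narrow state $S$ with overlap amplitude $\lambda_S$. Then

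$$
g_{\sigma\pi\pi}=\cos\theta_s\,g'_\sigma,\qquad g_{f_0\pi\pi}=\sin\theta_s\,g'_{f_0}, \tag{20}
$$

where $g'_S$ is defined by assigning to $T_1$ the pole term $\lambda_Sf_\pi g'_S/[X(M_S^2+Y)]$.

Let $M_1^2$ and $M_2^2$ be the Borel parameters for $Y$ and $X$, and put $u_0=M_2^2/(M_1^2+M_2^2)$. The double Borel transformation sets $v=u_0$ and turns $L_v^{-1-z}$ into

$$
\frac{u_0}{\Gamma(1+z)\Gamma(1-z)}\int_0^\infty ds\,e^{-s/M_1^2}\,(u_0s)^{-z}.
$$

The Gamma functions contribute only at order $z^2$. We cut off this integral at $s_0$. In the plane of the two dispersion variables this is a triangular duality region that meets the pion pole line at $s_0$. At $u_0=1/2$ it is the standard prescription [12]. The sum rule is

$$
g'_S=\frac{\sqrt2\,\mu_\pi}{\lambda_S}\,e^{M_S^2/M_1^2}\int_0^{s_0}ds\,e^{-s/M_1^2}\,u_0\,\Phi(u_0,u_0s). \tag{21}
$$

The parameter $M_2^2$ enters only through $u_0$. For the asymptotic tree-level term, $u_0\Phi=2u_0\bar u_0$ is stationary at $u_0=1/2$, which we take as the central value. Differentiating with respect to $1/M_1^2$, and neglecting the weak dependence of $\Phi$ on $s$, gives the mass sum rule

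$$
M_S^2=M_1^2\left[1-\frac{x}{e^x-1}\right],\qquad x=\frac{s_0}{M_1^2}. \tag{22}
$$

Equation 21 disagrees with the numbers of Ref. [1] already at tree level. Their Eq. 5 omits the factor $1/\sqrt2$ of the current and so violates our Eq. 4. We also cannot reproduce their quoted couplings from their formula. For asymptotic amplitudes at $M_1^2=4$ GeV² and $M_2^2=0.6$ GeV², the two brackets in their Eq. 18 sum to $1.16+1.63$ and are multiplied by 5.3 GeV. This gives $g'_\sigma\approx15$ GeV, whereas they quote 3.2–3.9 GeV.

For the numerical analysis we keep their inputs at $\mu=1$ GeV:

- $\mu_\pi=1.587$ GeV, $\eta_3=0.0167$ and $\omega_{3\pi}=-2.88$;
- $\lambda_\sigma=(0.17\pm0.02)$ GeV² and $\lambda_{f_0}=(0.18\pm0.02)$ GeV²;
- $M_\sigma=(483\pm31)$ MeV, $M_{f_0}=980$ MeV and $g_{\sigma\pi\pi}=(2.6\pm0.2)$ GeV.

We take $a=0.15$ and $\beta_0=9$. In place of their $(1.6\pm0.8)$ GeV we use $g_{f_0\pi\pi}=(1.6\pm0.3)$ GeV. Widths of 40–100 MeV correspond to 1.2–1.9 GeV, and the modulus of the pole residue in Ref. [13] corresponds to 1.6 GeV. At the central point,

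$$
\Phi(\tfrac12,L)=0.803+0.386\,a+a^2\left[0.315+\frac{\beta_0}{12}\left(1.773\ln\frac{\mu^2}{L}-1.310\right)\right]. \tag{23}
$$

Substitution into Eq. 21 with $M_1^2=4$ GeV² gives the following values, with masses and couplings in GeV.

| $S$ | $s_0$ (GeV²) | Choice of $s_0$ | Mass from Eq. 22 | $g'_S$, LO | NLO | NNLO | $g_{S\pi\pi}/g'_S$ |
|---|---|---|---|---|---|---|---|
| $f_0$ | 2.1 | mass sum rule | 0.98 | 10.4 | 11.2 | 11.4 | 0.14 |
| $f_0$ | 1.1 | value used in [1] | 0.72 | 6.1 | 6.6 | 6.8 | 0.23 |
| $f_0$ | 0.96 | lowest possible | 0.68 | 5.4 | 5.8 | 6.1 | 0.26 |
| $\sigma$ | 0.48 | mass sum rule | 0.48 | 2.5 | 2.7 | 2.9 | 0.89 |
| $\sigma$ | 1.2 | value used in [1] | 0.76 | 5.8 | 6.2 | 6.5 | 0.40 |

The radiative corrections total 9–15%. The two rows that reproduce the masses can be checked without duality. Saturating the chiral relation $\langle\pi|j^n|\pi\rangle=\sqrt2\mu_\pi$ with one pole for each current gives $g'_S=\sqrt2\mu_\pi M_S^2/\lambda_S$. This is 12.0 GeV for the $f_0$ and 3.1 GeV for the $\sigma$, close to those rows.

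We add the input errors in quadrature, allowing 10% for $\mu_\pi$ and 30% for $\eta_3$. The latter also covers the conversion of $\Phi_3$ between the two schemes, which changes Eq. 23 by 0.03. The first row then gives $|\theta_s|=(8\pm2)^\circ$.

The duality prescription matters more. The $f_0$ must lie inside its own duality region, so $s_0\ge M_{f_0}^2$. Since Eq. 21 increases with $s_0$, the third row gives the largest angle at any threshold, $(15\pm4)^\circ$. In the other direction, the corrected $u_0\Phi$ has a maximum of about 0.67 near $u_0=0.75$, and using it lowers the first row to $5^\circ$. Varying $M_1^2$ from 2 to 6 GeV², with $s_0$ readjusted through Eq. 22, changes the angle by less than 10%. We obtain

$$
|\theta_s|=\left(8\pm2\,^{+7}_{-3}\right)^\circ, \tag{24}
$$

where the first error is from the inputs and the second is the range of these prescriptions.

With the threshold that reproduces its mass, the $\sigma$ gives $\cos\theta_s=0.89\pm0.20$, in agreement with Eq. 24. The threshold of Ref. [1] would give 0.40, but it also predicts a $\sigma$ mass of 0.76 GeV. A mismatch between the two mesons can thus be produced or removed by the choice of $s_0$, and it does not test their quark content. We do not use the $\sigma$ to determine the angle, because its threshold is very low and its width is large.

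Finally, we compare with other determinations. Within the scheme of Eq. 1, LHCb finds the 90% confidence limits $17^\circ$ from $B^0\to J/\psi\,\pi\pi$ and $7.7^\circ$ from $B_s^0\to J/\psi\,\pi\pi$ [14]. Both values of Ref. [1] lie above these limits, while Eq. 24 is compatible with them.

Moussallam's dispersive analysis [13] gives 206 and 17 MeV for the moduli of the nonstrange and strange couplings of the $\sigma$, which corresponds to about $5^\circ$. This is the angle to compare with Eq. 24, because the $f_0$ sum rule assumes that $j^{f_0}$ decouples from the $\sigma$. His $f_0$ couplings, about $82\pm31$ and $146\pm44$ MeV, suggest a larger angle, so a single angle may be only a rough description.

In the SU(3) limit our kernel also gives $g_{f_0K^+K^-}=(\cos\theta_s+\sin\theta_s/\sqrt2)\,g'_{f_0}/\sqrt2$. Depending on the sign of $\theta_s$, this is 7–9 GeV for the first row of the table and 4–5.5 GeV for the second. The values of 4–6 GeV from $\phi$ decays collected in Ref. [2] therefore favor the upper part of our range.

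Equations 6, 10 and 18 are results of perturbative QCD and do not depend on a hadronic model. Equation 24 does, and it is an estimate rather than a bound in QCD. It neglects the widths and the complex phases of the pole residues, and it takes the overlap amplitudes from earlier two-point sum rules. We have not calculated the $O(\alpha_s\eta_3)$ terms, higher twists or direct instantons. These effects and the duality assumption now limit the accuracy of the mixing angle, whereas the perturbative series for the leading term is under control.

**References**

[1] A. Gokalp, Y. Sarac and O. Yilmaz, hep-ph/0410380.

[2] P. Colangelo and F. De Fazio, hep-ph/0301267.

[3] A. Khodjamirian, Th. Mannel, M. Melcher and B. Melić, hep-ph/0509049.

[4] P. Ball and R. Zwicky, JHEP 10 (2001) 019; G. Duplančić, A. Khodjamirian, Th. Mannel, B. Melić and N. Offen, arXiv:0801.1796.

[5] *Corrections to the $B_{(s)}\to\pi(K)$ form factor $f_+(q^2)$ in light-cone sum rules at $O(\alpha_s^2\beta_0)$*, arXiv:2612.22882.

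[6] D. Müller, hep-ph/9812490; B. Melić, D. Müller and K. Passek-Kumerički, hep-ph/0212346.

[7] V. M. Braun and I. E. Filyanov, Z. Phys. C 48, 239 (1990); P. Ball, JHEP 01 (1999) 010.

[8] H. Osborn and A. Petkou, Ann. Phys. 231, 311 (1994).

[9] R. Tarrach, Nucl. Phys. B 183, 384 (1981).

[10] M. Beneke, Phys. Rep. 317, 1 (1999).

[11] P. Ball, V. M. Braun and A. Lenz, hep-ph/0603063.

[12] V. M. Belyaev, V. M. Braun, A. Khodjamirian and R. Rückl, Phys. Rev. D 51, 6177 (1995).

[13] B. Moussallam, arXiv:1110.6074 and arXiv:1108.4640.

[14] LHCb Collaboration, arXiv:1404.5673 and arXiv:1402.6248.
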